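\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ms}{\mathrm{ms}}
\newcommand{\id}{\mathbf{1}}

\begin{document}
\title{On the optimal overhead of message compression\\ in the multi-party setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

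\begin{abstract}
We study one-shot message compression with $k$ senders and a receiver who has side information. Sender $i$ observes $X_i$, and the receiver must sample the outputs $M_i$ of given channels applied to the $X_i$. For two senders, Anshu and Yao showed that this is possible whenever the rates exceed three information densities with high probability, apart from an overhead in the sum rate that is doubly logarithmic in the alphabet size. Later bounds based on the Poisson matching lemma have overheads of a similar kind.

Our main result determines the worst-case error under such a condition on the information densities. For every fixed $k$ and all rates, we give a formula that is exact up to a term that vanishes as the bounds on the densities grow, and that also determines the order of the error when it is small. The worst-case rate region is thereby determined up to $o(1)$ bits. For two senders, the overhead in the sum rate is the logarithm of the smaller individual density bound, plus an explicit constant, for all alphabets. We also show that the doubly logarithmic term of Anshu and Yao cannot be removed, even without side information. For $k$ senders its optimal coefficient is $k-1$.
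\end{abstract}

\section{Introduction}

In \emph{message compression}, a sender knows the input of a channel and wants a receiver to obtain one output of that channel, using as few bits as possible. With one sender the cost is governed by the information that the output carries about the input~\cite{HJMR10,LiElGamal}, conditioned on any side information at the receiver~\cite{BravermanRao,AJW}. With several senders, the problem includes the distributed source coding problem of Slepian and Wolf~\cite{SlepianWolf} and is the core of the Berger--Tung scheme for lossy coding. We consider the following task, whose two-sender case was studied in~\cite{AJW} and is Task C of Anshu and Yao~\cite{AnshuYao}.

\medskip
\noindent\textbf{Task C$_k$:} Let $X=(X_1,\ldots,X_k)$ and $Z$ be jointly distributed, and let $M=(M_1,\ldots,M_k)$ be obtained by passing each $X_i$ independently through a channel. Sender $i$ observes $X_i$, shares randomness with the receiver Charlie, and sends him $R_i$ bits. Charlie observes $Z$ and outputs $M'$. The error is $\frac12\|XZM-XZM'\|_1$.
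\medskip

For a nonempty set $S$ of senders, let $R(S)=\sum_{i\in S}R_i$ and
\begin{equation}\label{eq:iota}
\iota_S=\log\frac{\prod_{i\in S}p_{M_i|X_i}(M_i|X_i)}{p_{M_S|M_{S^c}Z}(M_S|M_{S^c},Z)} .
\end{equation}
In the asymptotic i.i.d.\ setting the rates satisfying $R(S)>\E\,\iota_S$ for all $S$ are achievable. The main theorem of Anshu and Yao~\cite[Theorem 3.4]{AnshuYao} is a one-shot version of this for $k=2$. Written in terms of the number of bits sent, it gives error $\epsilon+8\delta$ provided that, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:AY}
\iota_i\le R_i-4\log\tfrac1\delta\quad(i=1,2),\qquad
\iota_{12}\le R_1+R_2-10\log\tfrac1\delta-\log\log\tfrac{\max\{|\M_1|,|\M_2|\}}{\delta}.
\end{equation}
Here $\M_i$ is the alphabet of $M_i$.

The last term of Eq.~\eqref{eq:AY} has no counterpart for one sender or for Slepian--Wolf coding, yet terms like it persist in later work. The bound of Li and Anantharam~\cite{LiAnantharam} for two-sender lossy source coding multiplies the sum-rate term by a squared logarithm. The network theorem of Liu and Li~\cite{LiuLi} covers Task C$_k$ and carries a product of up to $k-1$ logarithms of alphabet sizes. Is such a term needed, and if so, what is its correct value? We answer both questions.

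\subsection*{Our results}

\begin{itemize}
\item Suppose that $\iota_S\le c_S$ for all $S$ with probability at least $1-\epsilon$. Theorem~\ref{thm:main}, our main result, determines the best error that this hypothesis guarantees, for every $k$ and all rates. For two senders and $c_{12}\ge c_1,c_2$, this error is $\epsilon+(1-\epsilon)\delta^*+o(1)$ as $\min\{c_1,c_2\}\to\infty$, where
\[
\delta^*=\max\Big\{F_1\big(2^{c_1-R_1}\big),\ F_1\big(2^{c_2-R_2}\big),\ F_2\big((\ln 2)\min\{c_1,c_2\}\,2^{c_{12}-R_1-R_2}\big)\Big\},
\]
$F_1(\rho)=\frac{\rho}{1+\rho}$ and $F_2(\rho)=\int_0^\infty\frac{\rho x}{1+\rho x}e^{-x}dx$. For general $k$, the factor $(\ln2)\min\{c_1,c_2\}$ becomes the area of the largest section of a polytope.

\item Theorem~\ref{thm:instance} is an explicit bound for each given instance. It implies (Corollary~\ref{cor:region}) that error $\epsilon+33\delta$ is achievable with Eq.~\eqref{eq:AY} replaced by
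\begin{equation}\label{eq:new}
\iota_i\le R_i-\log\tfrac1\delta\quad(i=1,2),\qquad
\iota_{12}\le R_1+R_2-\log\tfrac1\delta-\log(\ell+9),
\end{equation}
where $\ell=\min\{R_1,R_2,\log|\M_1|,\log|\M_2|\}$.

\item Theorem~\ref{thm:noside} gives instances without side information for which every protocol pays an overhead of $(k-1)\log\log\max_i|\M_i|-O(1)$ bits. So the last term of Eq.~\eqref{eq:AY} cannot be dropped, and its coefficient cannot be lowered.
\end{itemize}
Optimality here is in the worst case over the instances satisfying the hypothesis. We do not determine the optimal region of each individual instance.

\subsection*{Our techniques}

The senders use the Poisson functional representation~\cite{LiElGamal}, as in~\cite{LiAnantharam}. This attaches to $M_i$ a height of order $p_{M_i|X_i}(M_i|X_i)$, much like the extended distributions of~\cite{BravermanRao,AJW,AnshuYao}. Charlie decodes all the pairs of message and height at once. The densities constrain products of heights, so the logarithms of the heights may lie anywhere on a section of a polytope. Anshu and Yao met this difficulty for $k=2$ and handled it by partitioning the plane into squares. We integrate over the section, which gives the exact constant. To prevent the errors of different sets $S$ from adding up, we show that the nearly tight constraints have a unique smallest member, and let Charlie rank candidates by that member.

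In the lower bound, all senders know a common string, and each must also name an element of a private random set. The sizes of these sets are random but have an essentially fixed product. Each choice of sizes needs a box of transcripts of a different shape, and a shifting argument shows that these boxes cannot be made to overlap much. Information spread over many scales also underlies the logarithmic gap in \emph{variable-length} compression with one sender~\cite{BravermanGarg,LiElGamal}, which was recently studied sharply in~\cite{Li26,FHAL}. For fixed length and one sender there is no such gap, so those bounds do not apply here.

\subsection*{Organisation}

Section~\ref{sec:prelim} contains notation and basic facts. Section~\ref{sec:ach} states the main theorem and proves its upper bounds. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:cons} gives consequences.

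\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$ and $\log=\log_2$. Constants in $O(\cdot)$ depend only on $k$ unless stated otherwise. The letters $S,T$ denote subsets of $[k]$, nonempty unless stated otherwise. For a tuple $u$ we write $u_S=(u_i)_{i\in S}$, and for a real vector $a$ we write $a(S)=\sum_{i\in S}a_i$. A subscript $\{i\}$ is shortened to $i$.

Throughout, $\xi_1,\ldots,\xi_k$ are independent exponential variables of mean one, independent of $XZM$, and $\xi^S=\prod_{i\in S}\xi_i$. Define
\[
F_r(\rho)=1-\E\exp(-\rho\,\xi_1\cdots\xi_r),\qquad \Psi_r(x)=\Pr[\xi_1\cdots\xi_r\le x]=1-\E\exp\Big(-\frac{x}{\xi_2\cdots\xi_r}\Big).
\]
Both functions are continuous, increasing and concave on $[0,\infty)$, vanish at $0$, and tend to $1$. In particular, $F_r(\beta\rho)\ge\beta F_r(\rho)$ for $\beta\in[0,1]$, and $\xi_1\cdots\xi_r$ has a nonincreasing density.

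An \emph{instance} is a random variable $XZM$ on finite sets with $p_{M|XZ}(m|x,z)=\prod_ip_{M_i|X_i}(m_i|x_i)$. We abbreviate $\pi_S(m,z)=p_{M_S|M_{S^c}Z}(m_S|m_{S^c},z)$, define $\iota_S$ by Eq.~\eqref{eq:iota}, and put $\iota_\emptyset=0$.

\begin{fact}\label{fact:moments}
We have $\E\,2^{-\iota_i}\le1$, $\ \E\,2^{\iota_i}\le|\M_i|$ and $\E\,2^{\iota_S+\iota_T-\iota_{S\cup T}-\iota_{S\cap T}}\le1$.
\end{fact}
\begin{proof}
Given $X$, $Z$ and the other messages, $M_i$ has law $p_{M_i|X_i}$, so the conditional mean of $2^{-\iota_i}$ is at most $\sum_{m_i}\pi_i=1$. Next, $\E\,2^{\iota_i}\le\E[1/\pi_i(M,Z)]\le|\M_i|$. The third variable equals
\[
\frac{p(M_{S^c},Z)\,p(M_{T^c},Z)}{p(M_{S^c\cap T^c},Z)\,p(M_{S^c\cup T^c},Z)},
\]
where $p$ denotes the marginals of $MZ$. Its mean is at most $\sum p(m_{S^c},z)p(m_{T^c},z)/p(m_{S^c\cap T^c},z)=1$.
\end{proof}

A \emph{section} of $Q\subseteq\R^S$ is a set $\{a\in Q:a(S)=\lambda\}$. Its \emph{area} is $(\ln2)^{|S|-1}$ times the Lebesgue measure of the set obtained by deleting one coordinate, and does not depend on which one is deleted. For $|S|=1$ a point has area $1$. Let $\ms(Q)$ be the supremum of the areas of the sections of $Q$. It is invariant under translation, and it is attained when $Q$ is a full-dimensional polytope.

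\begin{definition}\label{def:profile}
A \emph{profile} is a family of reals $c=(c_S)_S$ such that $c_S\le c_T$ for $S\subseteq T$ and $n:=\min_ic_i\ge2$. Its polytopes and their largest sections are
\[
P_S=\{a\in[0,\infty)^S:\ a(T)\le c_T\text{ for all }T\subseteq S\},\qquad V_S=\ms(P_S).
\]
Put also $\Lambda_S=\prod_{i\in S}c_i/\max_{i\in S}c_i$, and $V_\emptyset=\Lambda_\emptyset=1/n$.
\end{definition}

For example, $V_i=1$ and $V_{12}=(\ln2)\min\{c_1,c_2\}$.

\begin{fact}\label{fact:V}
We have $(2k)^{-k}\Lambda_S\le V_S\le\Lambda_S$ and $V_SV_T\le(2k)^{2k}\,V_{S\cup T}V_{S\cap T}$.
\end{fact}
\begin{proof}
Monotonicity of $c$ gives $\prod_{i\in S}[0,c_i/k]\subseteq P_S\subseteq\prod_{i\in S}[0,c_i]$. Deleting the longest coordinate of the outer box gives the upper bound. On the inner box, $a(S)$ ranges over an interval of length at most $\max_{i\in S}c_i$, so averaging over sections gives the lower bound. Finally, let $\mu_S=\max_{i\in S}c_i$ and $\mu_\emptyset=n$. Then $\mu_{S\cup T}\mu_{S\cap T}\le\mu_S\mu_T$, that is, $\Lambda_S\Lambda_T\le\Lambda_{S\cup T}\Lambda_{S\cap T}$.
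\end{proof}

We use two standard properties of Poisson processes~\cite{LastPenrose}. The second is the Poisson functional representation~\cite{LiElGamal}. It follows by mapping each point to the time $t/p(m)$, which gives a marked process of rate one, and conditioning on the first arrival.

\begin{fact}\label{fact:poisson}
\begin{enumerate}
\item If $\Pi$ is a Poisson process with $\sigma$-finite intensity $\mu$, and $h$ is measurable with values in $[0,1]$, then $\E\prod_{v\in\Pi}(1-h(v))=\exp(-\int h\,d\mu)$.
\item Let $\Pi$ be a Poisson process on $\M\times(0,\infty)\times[L]$ whose intensity is the product of counting measure, Lebesgue measure and the uniform distribution. Let $p$ be a distribution on $\M$. The point $(m,t,b)$ that minimizes $t/p(m)$ has the form $(M,\xi p(M),B)$, where $M\sim p$, $\xi$ is exponential of mean one, $B$ is uniform, and the three are independent. Given this point, the other points form a Poisson process with the same intensity restricted to $\{t>\xi p(m)\}$.
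\end{enumerate}
\end{fact}

The next lemma is a Harris-type correlation inequality. We prove it directly.

\begin{lemma}\label{lem:avoid}
Let $\Pi_1,\ldots,\Pi_k$ be independent Poisson processes with $\sigma$-finite intensities $\mu_1,\ldots,\mu_k$. Write $\Pi_S$ and $\mu_S$ for the products over $i\in S$. For measurable functions $h_S$ with values in $[0,1]$,
\[
\E\prod_S\prod_{u\in\Pi_S}(1-h_S(u))\ \ge\ \exp\Big(-\sum_S\int h_S\,d\mu_S\Big).
\]
\end{lemma}
\begin{proof}
We induct on $k$, the case $k=1$ being Fact~\ref{fact:poisson}. For $S\subseteq[k-1]$ put $\bar h_S(u)=\int h_{S\cup\{k\}}(u,v)\,d\mu_k(v)$. Condition on $\Pi_1,\ldots,\Pi_{k-1}$. By Fact~\ref{fact:poisson} and the inequality $1-\prod(1-x_l)\le\sum x_l$, the product of the factors involving $\Pi_k$ has mean at least
\[
e^{-\int h_k\,d\mu_k}\prod_{S\subseteq[k-1]}\prod_{u\in\Pi_S}e^{-\bar h_S(u)}.
\]
Now apply the induction hypothesis to $h'_S=1-(1-h_S)e^{-\bar h_S}$, which lies in $[0,1]$ and is at most $h_S+\bar h_S$.
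\end{proof}

\section{Achievability result for $k$ senders and one receiver}\label{sec:ach}

\begin{definition}\label{def:task}
Let $R=(R_1,\ldots,R_k)$, where each $L_i=2^{R_i}$ is a positive integer. In a \emph{protocol with rates $R$} for Task C$_k$, sender $i$ sends an element of $[L_i]$. The shared randomness is unlimited and independent of $XZ$. For a given instance, $\err(R)$ is the infimum of the errors of such protocols. For a profile $c$ and $\epsilon\in[0,1]$, the \emph{worst-case error} $\err^*(R,c,\epsilon)$ is the supremum of $\err(R)$ over all instances satisfying
\begin{equation}\label{eq:promise}
\Pr[\iota_S\le c_S\text{ for all }S]\ge1-\epsilon .
\end{equation}
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
For every $k$ there are constants $\alpha>0$ and $C$ with the following property. Let $c$ be any profile, $n=\min_ic_i$, $R$ any rates and $\epsilon\in[0,1]$. Put $\rho_S=V_S\,2^{c_S-R(S)}$ and $\rho=\max_S\rho_S$. Then
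\begin{align}
&\Big|\,\err^*(R,c,\epsilon)-\epsilon-(1-\epsilon)\max_SF_{|S|}(\rho_S)\Big|\le Cn^{-\alpha},\label{eq:mainA}\\
&C^{-1}(1-\epsilon)\min\{1,\rho\}\ \le\ \err^*(R,c,\epsilon)-\epsilon\ \le\ C\rho .\label{eq:mainB}
\end{align}
The upper bounds use independent randomness between each sender and Charlie. The lower bounds hold even if all parties share common randomness.
\end{theorem}

This section proves the two upper bounds. Both use the same protocol, with different rules for ranking Charlie's candidates.

\subsection{The protocol}

Let $\U_i=\M_i\times(0,\infty)$ carry the product of counting and Lebesgue measure. We write $\vol$ for this measure and for its products. A \emph{candidate} is a tuple $u=(m_i,t_i)_{i\in[k]}\in\prod_i\U_i$. For each $z$, fix a measurable \emph{cost} $\phi_z$ on candidates, with values in $[0,\infty]$. We always take $\phi_z(u)=\infty$ when $p_{MZ}(m,z)=0$, and define the cost below only for the other candidates.

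\begin{mdframed}
\textbf{Shared resources:} Sender $i$ and Charlie share a Poisson process $\Pi_i$ on $\U_i\times[L_i]$ as in Fact~\ref{fact:poisson}. The processes are independent.

\smallskip\noindent\textbf{The protocol:}
\begin{enumerate}
\item Sender $i$ finds the point $(m,t,b)\in\Pi_i$ minimizing $t/p_{M_i|X_i}(m|X_i)$, and sends its label $b$, which we call $B_i$.
\item Charlie considers all candidates $u$ with $(u_i,B_i)\in\Pi_i$ for every $i$. If one of them is the unique minimizer of $\phi_Z$, he outputs its part $m$. Otherwise he outputs a fixed value.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:match}
Let $U=\big(M_i,\ \xi_i\,p_{M_i|X_i}(M_i|X_i)\big)_{i\in[k]}$ and
\[
\nu_S=2^{-R(S)}\,\vol\{u_S:\ \phi_Z(u_S,U_{S^c})\le\phi_Z(U)\}.
\]
The protocol has error at most $1-\E\exp(-\sum_S\nu_S)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:poisson}, the points chosen by the senders have, jointly with $XZ$, the law of $U$, so we identify them with $U$. The error is then at most $\Pr[M'\ne M]$. Condition on $X$, $Z$, $U$ and $B$. The other points of $\Pi_i$ with label $B_i$ form independent Poisson processes $\Pi'_i$ on $\U_i$, with intensities at most $\vol/L_i$. Every candidate other than $U$ that Charlie considers has the form $(u_S,U_{S^c})$ with $u_S\in\Pi'_S$. Apply Lemma~\ref{lem:avoid}, with $h_S$ the indicator of the set in the definition of $\nu_S$. It shows that $U$ is the unique minimizer with conditional probability at least $\exp(-\sum_S\nu_S)$.
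\end{proof}

\subsection{Achievable rate region for a given instance}

The next theorem says that the overhead for a set $S$ is at most the length of a description of the integer parts of all but one of the $\iota_i$, $i\in S$, given $MZ$.

\begin{theorem}\label{thm:instance}
For each $S$ choose $j_S\in S$ and put $S'=S\setminus\{j_S\}$. For each $(m,z)$ choose a distribution $q_S(\cdot|m,z)$ on $\mathbb Z^{S'}$, with $q_S=1$ if $S'=\emptyset$. Then
\[
\err(R)\le\E\min\bigg\{1,\ (2^k-1)\sum_S\frac{(9/2)^{|S|-1}\,2^{\iota_S-R(S)}}{q_S\big((\lfloor\iota_i\rfloor)_{i\in S'}\,\big|\,M,Z\big)}\bigg\}.
\]
\end{theorem}
\begin{proof}
Let $\mu_i(a)=3\cdot2^{a_i}\pi_i(m,z)$. Define a probability density on $(0,\infty)^{S'}$ and a function of candidates by
\[
w_S(t_{S'}|m,z)=\sum_aq_S(a|m,z)\prod_{i\in S'}\frac{e^{-t_i/\mu_i(a)}}{\mu_i(a)},\qquad
\phi_{S,z}(u)=\frac{2^{-R(S)}\,t_{j_S}}{\pi_S(m,z)\,w_S(t_{S'}|m,z)} .
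\]
Fix $u_{S^c}$. Integrating over $t_{j_S}$ and then $t_{S'}$, and summing over $m_S$, gives $\vol\{u_S:\phi_{S,z}(u)\le v\}\le2^{R(S)}v$. Take the cost $\phi_z=\max_S\phi_{S,z}$. Then every $\nu_S$ is at most $\phi_Z(U)$, so by Lemma~\ref{lem:match} the error is at most $\E\min\{1,(2^k-1)\sum_S\phi_{S,Z}(U)\}$.

Keep only the term $a=(\lfloor\iota_i\rfloor)_{i\in S'}$ of $w_S$. For this term, $\mu_i(a)=r_i\,p_{M_i|X_i}(M_i|X_i)$ with $r_i\in(3/2,3]$. Hence
\[
\phi_{S,Z}(U)\le\frac{2^{\iota_S-R(S)}}{q_S(a|M,Z)}\ \xi_{j_S}\prod_{i\in S'}r_ie^{\xi_i/r_i}.
\]
Given $XZM$, the mean of $r_ie^{\xi_i/r_i}$ is $r_i^2/(r_i-1)\le9/2$. Jensen's inequality for $\min\{1,\cdot\}$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:region}
Suppose that Eq.~\eqref{eq:promise} holds for arbitrary reals $c_S$. Let $\ell_i\ge0$ satisfy $\ell_i\ge\min\{c_i,\log|\M_i|\}$. For any choice of $j_S\in S$,
\[
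\err(R)\le\epsilon+(2^k-1)\sum_S2^{c_S-R(S)}\prod_{i\in S\setminus\{j_S\}}9(\ell_i+4k+1).
\]
\end{cor}
\begin{proof}
Let $\Ev$ be the event in Eq.~\eqref{eq:promise}. Let $q_S$ be the product of the distributions on $\mathbb Z$ proportional to $2^{-\mathrm{dist}(a_i,[0,\ell_i])/k}$. Since $\sum_{l\ge0}2^{-l/k}\le2k$, the normalizing constants are at most $\ell_i+4k+1$. Put
\[
K_i=2^{\mathrm{dist}(\lfloor\iota_i\rfloor,[0,\ell_i])}\le1+2^{1-\iota_i}+2^{\iota_i-\ell_i}.
\]
Fact~\ref{fact:moments} and the choice of $\ell_i$ give $\E[\id_\Ev K_i]\le4$. By H\"older's inequality, $\E[\id_\Ev\prod_{i\in S'}K_i^{1/k}]\le4^{|S'|/k}\le2^{|S'|}$. In Theorem~\ref{thm:instance}, bound the minimum by $1$ outside $\Ev$, and use $\iota_S\le c_S$ on $\Ev$.
\end{proof}

For $k=2$ and $\ell_i=\min\{R_i,\log|\M_i|\}$ this proves the claim made in Eq.~\eqref{eq:new}. For a profile, take $\ell_i=c_i$ and let $j_S$ maximize $c_i$ over $S$. The product is then $O(\Lambda_S)=O(V_S)$, which proves the upper bound in Eq.~\eqref{eq:mainB}.

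\subsection{The sharp upper bound}

\noindent\textit{Proof outline:} Call a constraint tight for a candidate if it is close to being violated. We show that the tight sets are closed under intersection, so there is a smallest one, the type of the candidate. Charlie prefers candidates of smaller type. If the true candidate has type $S_0$, then only the competitors that differ from it exactly on $S_0$ have non-negligible volume.

\begin{proof}[Proof of the upper bound in Eq.~\eqref{eq:mainA}]
Set
\[
s=\frac{\log n}{16k\,3^k},\qquad\Delta=4ks,\qquad\theta_r=3^{-r}\log n\quad(0\le r\le k).
\]
Thus $\theta_r\ge\theta_k=4\Delta$ and $2^\Delta\le n^{1/12}$. By enlarging $C$ we may assume that $s\ge\log(2k)$. If some $\rho_S$ exceeds $2^s$, then, according to whether or not all $\xi_i\ge2^{-s/(2k)}$,
\[
1-F_{|S|}(\rho_S)\le\exp(-2^{s/2})+k2^{-s/(2k)},
\]
and the bound follows from $\err^*\le1$. So assume $\rho\le2^s$, and fix an instance satisfying Eq.~\eqref{eq:promise}.

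\medskip\noindent\textbf{Constructing the cost.} Fix $z$. For a candidate $u$ define
\[
g_S(u)=\log\frac{\prod_{i\in S}t_i}{\pi_S(m,z)},\qquad y_i(u)=g_{\{i\}}(u),\qquad d_S(u)=g_S(u)+\log V_S-R(S),
\]
with $g_\emptyset=0$, so that $d_\emptyset=-\theta_0$. Call $u$ \emph{admissible} if, for all $i,S,T$,
\begin{enumerate}
\item[(A1)] $y_i\ge-\Delta$ and $y(T)\le c_T+\Delta$;
\item[(A2)] $d_S\le\Delta$;
\item[(A3)] $d_S+d_T\le d_{S\cup T}+d_{S\cap T}+\Delta$.
\end{enumerate}
A set $S$ is \emph{tight} for $u$ if $d_S(u)>-\theta_{|S|}$. Under this definition the empty set is never tight.

Let $u$ be admissible, and let $S,T$ be tight with neither containing the other. Put $r=|S\cap T|$. By (A2) and (A3),
\[
d_{S\cap T}\ge d_S+d_T-2\Delta>-2\theta_{r+1}-2\Delta\ge-\theta_r .
\]
So the tight sets are closed under intersection. Let the \emph{type} $\tau(u)$ be the tight set contained in all others, or $\emptyset$ if no set is tight. Define
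\[
\phi_z(u)=\begin{cases}\infty&\text{if $u$ is not admissible},\\ 0&\text{if $u$ is admissible and }\tau(u)=\emptyset,\\ |\tau(u)|\,2^\Delta+2^{d_{\tau(u)}(u)}&\text{otherwise.}\end{cases}
\]
By (A2), this orders the admissible candidates first by $|\tau|$ and then by $d_\tau$.

\medskip\noindent\textbf{The true candidate is admissible.} Let $\Ev_0$ be the event in Eq.~\eqref{eq:promise}. Let $\Ev\subseteq\Ev_0$ be the event that, in addition,
\[
\iota_i\ge-s\quad\text{and}\quad\iota_S+\iota_T\le\iota_{S\cup T}+\iota_{S\cap T}+s\qquad\text{for all }i,S,T.
\]
By Fact~\ref{fact:moments} and Markov's inequality, $\Pr[\Ev_0\setminus\Ev]=O(2^{-s})$. Call $\xi$ \emph{typical} if $|\log\xi_i|\le s$ for all $i$. This fails with probability $O(2^{-s})$. We have $g_S(U)=\iota_S+\log\xi^S$, and so
\begin{equation}\label{eq:e}
d_S(U)=e_S+\log\xi^S,\qquad\text{where }e_S=\iota_S-c_S+\log\rho_S .
\end{equation}
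Suppose that $\Ev$ holds and $\xi$ is typical. Then $y_i(U)\ge-2s$, and $\sum_{i\in T}\iota_i\le\iota_T+ks$ gives $y(T)\le c_T+2ks$. Next, $d_S(U)\le(k+1)s$. By Fact~\ref{fact:V}, (A3) holds with $s+2k\log(2k)\le\Delta$ in place of $\Delta$. Hence $U$ is admissible.

\medskip\noindent\textbf{Bounding the competitors.} Continue with $\Ev$ and typical $\xi$, and let $S_0=\tau(U)$. Fix $S$, and let $u=(u_S,U_{S^c})$ satisfy $\phi_Z(u)\le\phi_Z(U)$. Then $u$ is admissible and $|\tau(u)|\le|S_0|$. We show that one of the following holds:
\begin{enumerate}
\item[(i)] $d_S(u)\le-\Delta$;
\item[(ii)] some nonempty $T\subsetneq S$ is tight for $u$;
\item[(iii)] $S=S_0$ and $d_S(u)\le d_S(U)$.
\end{enumerate}
First suppose that $S\not\supseteq S_0$, and put $T=S\cup S_0$. The difference
\[
g_T-g_S=\log\frac{p(m_{T^c},z)\prod_{i\in T\setminus S}t_i}{p(m_{S^c},z)}
\]
depends only on the coordinates outside $S$, so it is the same for $u$ and $U$. The set $S\cap S_0$ is a proper subset of $S_0$, so it is not tight for $U$. Using (A2) for $u$ and (A3) for $U$,
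\[
d_S(u)=d_T(u)+d_S(U)-d_T(U)\le2\Delta+d_{S\cap S_0}(U)-d_{S_0}(U)\le2\Delta-3\theta_{|S_0|}+\theta_{|S_0|}\le-\Delta .
\]
This is (i). Now suppose that $S\supseteq S_0$. If $S$ is not tight for $u$, then (i) holds. Otherwise $\emptyset\ne\tau(u)\subseteq S$. If $\tau(u)\ne S$, then (ii) holds. If $\tau(u)=S$, then $|S|\le|S_0|$ forces $S=S_0$, and comparing the costs gives (iii).

Claim~\ref{clm:vol} below bounds the volume in each case. Since $2^{d_{S_0}(U)}\le n^{1/12}$, it gives
\begin{equation}\label{eq:nu}
\sum_S\nu_S\le\id[S_0\ne\emptyset]\,2^{d_{S_0}(U)}+O(2^{-s}).
\end{equation}

\medskip\noindent\textbf{Averaging over $\xi$.} The type $S_0$ may depend on $\xi$, so we replace it by a set that does not. Let $S^*$ be a set of least size with $e_{S^*}\ge-2\Delta$, chosen by a fixed rule, or $S^*=\{1\}$ if there is none. It is a function of $XZM$.

Suppose that $S_0\ne\emptyset$ and $d_{S_0}(U)>-\Delta$. As $|\log\xi^S|\le\Delta$ for all $S$, we have $e_{S_0}\ge-2\Delta$. Hence $|S^*|\le|S_0|$ and $d_{S^*}(U)\ge-3\Delta$. So $S^*$ is tight for $U$ and contains $S_0$, which forces $S^*=S_0$. In every other case the first term of Eq.~\eqref{eq:nu} is at most $2^{-\Delta}$. By Eq.~\eqref{eq:e} and $e_{S^*}\le\log\rho_{S^*}$, we conclude that
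\[
\sum_S\nu_S\le\rho_{S^*}\,\xi^{S^*}+O(2^{-s})
\]
on $\Ev$ for all typical $\xi$. Averaging over $\xi$ in Lemma~\ref{lem:match} gives
\[
\err(R)\le\Pr[\neg\Ev_0]+\Pr[\Ev_0]\max_SF_{|S|}(\rho_S)+O(2^{-s}).
\]
The proof is complete, because $\Pr[\neg\Ev_0]\le\epsilon$, $F_r\le1$, and $2^{-s}$ is a fixed negative power of $n$.
\end{proof}

It remains to prove the volume estimates.

\begin{claim}\label{clm:vol}
Fix $z$, $S$ and $u_{S^c}$. For every real $x$,
\begin{align*}
2^{-R(S)}\vol\{u_S:\ u\text{ is admissible},\ d_S(u)\le x\}&\le\big(1+O(\tfrac{\log n}{n})\big)2^x,\\
2^{-R(S)}\vol\{u_S:\ u\text{ is admissible, some }T\subsetneq S\text{ is tight for }u\}&=O(n^{-1/2}).
\end{align*}
\end{claim}
\begin{proof}
Fix $m_S$ and a measurable set $Q\subseteq\R^S$. The substitution $t_i=\pi_i2^{y_i}$ gives $dt_S=(\ln2)^{|S|}\pi_S2^{g_S}dy_S$, and $g_S-y(S)$ depends only on $(m,z)$. Integrating section by section, the set of $t_S$ with $y_S\in Q$ and $g_S\le x'$ has measure at most
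\[
\pi_S\,\ms(Q)\int_{-\infty}^{x'}2^g\ln2\,dg=\pi_S\,\ms(Q)\,2^{x'}.
\]
Summing over $m_S$, we get for any sets $Q_m$ that
\begin{equation}\label{eq:vol}
2^{-R(S)}\vol\{u_S:\ p_{MZ}(m,z)>0,\ y_S\in Q_m,\ d_S\le x\}\le2^x\max_m\ms(Q_m)/V_S .
\end{equation}
By (A1), an admissible $u$ has $y_S$ in a fixed translate of $(1+(k+1)\Delta/n)P_S$. This proves the first bound.

For the second bound fix $T\subsetneq S$. If $T$ is tight then $-\theta_0<d_T\le\Delta$. Given $m$, this confines $y(T)$ to an interval of length $O(\log n)$. Each $y_l$ lies in $[-\Delta,c_l+\Delta]$, an interval of length at most $2c_l$. Let $Q_m$ be the set defined by these constraints. Choose $i\in T$ and $i'\in S\setminus T$ with $c_i$ and $c_{i'}$ as large as possible. Parametrize a section of $Q_m$ by deleting $y_{i'}$ and replacing $y_i$ by $y(T)$, a substitution of determinant one. This shows that
\[
\ms(Q_m)=O\Big(\log n\prod_{l\in S\setminus\{i,i'\}}c_l\Big)=O\Big(\frac{\Lambda_S\log n}{\min\{c_i,c_{i'}\}}\Big)=O\Big(\frac{V_S\log n}{n}\Big).
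\]
Apply Eq.~\eqref{eq:vol} with $x=\Delta$, use $2^\Delta\le n^{1/12}$, and sum over $T$.
\end{proof}

\subsection{Comparison with earlier bounds}

For $k=1$ and the cost $t/\pi_1$, Lemma~\ref{lem:match} gives the error $\E[1-(1+2^{\iota_1-R_1})^{-1}]$. This is the bound from the Poisson matching lemma~\cite{LiAnantharam}, and Theorem~\ref{thm:main} shows that it is asymptotically optimal in the worst case. For $k\ge2$, Lemma~\ref{lem:match} is a symmetric, simultaneous form of that lemma. The possibility of such a treatment was raised in~\cite{LiAnantharam}.

Achievability with $k-1$ logarithms of alphabet sizes was already known from~\cite{LiuLi}. Corollary~\ref{cor:region} replaces each logarithm by $\min\{c_i,\log|\M_i|\}$ up to constants, so its overhead stays bounded as the alphabets grow. Compared with~\cite{LiAnantharam}, it has one logarithmic factor for two senders in place of a squared one. The numerical constants of those papers are smaller than the ones in Corollary~\ref{cor:region}. In the limit, Eq.~\eqref{eq:mainA} removes all loss in the constants, and no bound that depends only on $(R,c,\epsilon)$ can improve on it by more than $O(n^{-\alpha})$.

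\section{Lower bound on the communication cost}\label{sec:lower}

\subsection{The hard instances}

Fix a profile $c$, rates $R$ and a set $S$. Put $r=|S|$ and $L=2^{R(S)}$. Let $\Sigma\subseteq P_S$ be a compact convex subset of a hyperplane $a(S)=\lambda$, with area $v>0$. Let $K$ and $N$ be positive integers with $K2^\lambda\le2^{c_S}$. Let $WZ$ be a random variable such that $p_{W|Z}(W|Z)\ge1/K$ always. We specify $WZ$ later.

Independently of $WZ$, draw $A$ uniformly from $\Sigma$. Given $A$, draw independent uniformly random subsets $D_i\subseteq[N]$ of size $\lceil N2^{-A_i}\rceil$, for $i\in S$. Set
\[
X_i=(W,D_i),\qquad M_i=(W,Y_i),\qquad Y_i\text{ uniform in }D_i .
\]
For $i\notin S$, let $X_i$ and $M_i$ be constant. All the alphabets are finite.

By symmetry, the $Y_i$ are independent and uniform on $[N]$, and independent of $WZ$. If $T\not\supseteq S$, then $M_{T^c}$ reveals $W$, so $\pi_T=N^{-|T\cap S|}$ and $\iota_T\le A(T\cap S)\le c_T$. If $T\supseteq S$, then $\pi_T\ge N^{-r}/K$ and $\iota_T\le\lambda+\log K\le c_T$. Thus Eq.~\eqref{eq:promise} holds with $\epsilon=0$.

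Say that a protocol \emph{wins} if, for all $i\in S$, its output is $M'_i=(W,y_i)$ with $y_i\in D_i$. The true $M$ always has this form, so the error is at least $1-\Pr[\mathrm{win}]$. To bound $\Pr[\mathrm{win}]$ we may fix all the randomness of the protocol, including any common randomness. The senders outside $S$ then send constants. Let $B=(B_i)_{i\in S}$ be the transcript of the others, and define
\[
f_w(b)=\max_{y\in[N]^S}\Pr[B=b\text{ and }y_i\in D_i\text{ for all }i\in S\mid W=w].
\]
Given $W$, the sets and the transcript are independent of $Z$. Therefore
\begin{equation}\label{eq:win}
\Pr[\mathrm{win}\mid Z=z]\le\sum_b\max_w\ p_{W|Z}(w|z)\,f_w(b).
\end{equation}

\begin{lemma}\label{lem:spread}
Suppose that $\gamma>0$ satisfies
\begin{equation}\label{eq:gamma}
\lceil N2^{-a_i}\rceil\le\gamma2^{-a_i}\big(N-L_i-\lceil N2^{-a_i}\rceil\big)\qquad\text{for all }a\in\Sigma,\ i\in S,
\end{equation}
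and put $H=v2^\lambda\gamma^{-r}$. For every $w$ and every set $\G$ of transcripts,
\[
\sum_{b\in\G}f_w(b)\le\Psi_r(|\G|/H).
\]
\end{lemma}
\begin{proof}
\textbf{One sender.} Condition on $W=w$ and $A=a$. The pairs $(B_i,D_i)$ are then independent. Put $\eta_{i,a}(b_i)=\max_y\Pr[B_i=b_i,\ y\in D_i]$. A fixed set of at most $l\le L_i$ elements misses $D_i$ with probability at least
\[
\Big(1-\frac{|D_i|}{N-L_i}\Big)^l\ge\exp(-\gamma2^{-a_i}l),
\]
by Eq.~\eqref{eq:gamma} and $1-x\ge e^{-x/(1-x)}$. The events $B_i=b_i$ are disjoint. Choosing a maximizing $y$ for each $b_i$, we get for every $I\subseteq[L_i]$ that
\begin{equation}\label{eq:major}
\sum_{b_i\in I}\eta_{i,a}(b_i)\le1-\exp(-\gamma2^{-a_i}|I|)=\sum_{b_i=1}^{|I|}\zeta_{i,a}(b_i),
\end{equation}
where $\zeta_{i,a}$ is the distribution of $\lceil\xi_i2^{a_i}/\gamma\rceil$.

\medskip\noindent\textbf{Shifting.} We have $f_w(b)\le\E_A\prod_i\eta_{i,A}(b_i)$. Fix a direction $i$. On each line in that direction, replace the points of $\G$ by the initial segment of the same size. The factors for the other directions are constant on the line. So by Eq.~\eqref{eq:major}, the sum of the product over $\G$ does not decrease if we make this shift and replace $\eta_{i,a}$ by $\zeta_{i,a}$. Do this once in each direction. The resulting set $\G'$ has size $|\G|$ and \emph{does not depend on $a$}. Let $\Theta_i=\xi_i2^{A_i}/\gamma$, with $\xi$ independent of $A$. Then
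\[
\sum_{b\in\G}f_w(b)\le\Pr[\Theta\in\Omega],\qquad\Omega=\{t\in(0,\infty)^S:(\lceil t_i\rceil)_{i\in S}\in\G'\},
\]
and $\Omega$ has Lebesgue measure $|\G|$.

\medskip\noindent\textbf{Averaging over the sizes.} For $x>0$, let $h(x)$ be the area of the section of $\{(\log t_i)_{i\in S}:t\in\Omega\}$ at level $\lambda+\log x-r\log\gamma$. Changing variables gives $|\G|=2^\lambda\gamma^{-r}\int_0^\infty h(x)\,dx$, that is, $\int h/v=|\G|/H$. Given $\xi$, the vector $(\log\Theta_i)_i$ is uniform on a translate of $\Sigma$ at the level corresponding to $x=\xi^S$. Hence
\[
\Pr[\Theta\in\Omega]\le\E\min\{1,h(\xi^S)/v\}.
\]
The function $\min\{1,h/v\}$ takes values in $[0,1]$ and has integral at most $|\G|/H$. Since $\xi^S$ has a nonincreasing density, the expectation is largest for the indicator of $[0,|\G|/H]$. It then equals $\Psi_r(|\G|/H)$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem~\ref{thm:main}}

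Suppose that $a_i\ge\sigma>0$ for all $a\in\Sigma$ and $i\in S$. We first prove that
\begin{equation}\label{eq:lower}
\err^*(R,c,0)\ge F_r\big((K-1)(1-2^{-\sigma})^r\,v2^\lambda/L\big).
\end{equation}
Fix $\gamma>1/(1-2^{-\sigma})$. As $\Sigma$ is bounded, Eq.~\eqref{eq:gamma} holds for all large $N$. Let $Z=(W_1,\ldots,W_K)$ be a list of independent uniform elements of $[N]$, and let $W$ be the entry in a uniformly random position. The list has a repetition with probability at most $K^2/N$, so Eq.~\eqref{eq:win} gives
\[
\Pr[\mathrm{win}]\le\frac{K^2}N+\frac1K\sum_b\E\max_{j\in[K]}f_{W_j}(b).
\]
For each $b$, rank the elements $w\in[N]$ by decreasing $f_w(b)$, and let $f^{(l)}(b)$ be the value at rank $l$. The best rank in the list equals $l$ with probability at most
\[
\frac KN\Big(1-\frac{l-1}N\Big)^{K-1}\le\frac KN\,\omega_l,\qquad\omega_l=e^{-(K-1)(l-1)/N}.
\]
The first $l$ ranks of all transcripts make up $lL$ pairs $(w,b)$. Grouping these pairs by $w$, Lemma~\ref{lem:spread} and the concavity of $\Psi_r$ give
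\[
\frac1N\sum_{l'\le l}\sum_bf^{(l')}(b)\le\Psi_r(x_l),\qquad x_l=\frac{lL}{NH}.
\]
The $\omega_l$ are positive and nonincreasing, so summation by parts yields
\[
\frac1K\sum_b\E\max_jf_{W_j}(b)\le\sum_{l=1}^N\omega_l\big(\Psi_r(x_l)-\Psi_r(x_{l-1})\big)\le e^{K/N}\,\E\exp\big(-(K-1)H\xi^S/L\big).
\]
The last step uses $\omega_l\le e^{K/N}e^{-(K-1)Hx/L}$ for $x\le x_l$. Letting $N\to\infty$ and then $\gamma\downarrow1/(1-2^{-\sigma})$ proves Eq.~\eqref{eq:lower}.

\medskip\noindent\textbf{Choosing the parameters.} Let $\Sigma_0$ be a section of $P_S$ of area $V_S$. Take
\[
\Sigma=(\sigma,\ldots,\sigma)+\beta\Sigma_0,\qquad K=\lfloor2^{c_S-\lambda}\rfloor,
\]
with $\sigma,\beta>0$ chosen below. Then $v=\beta^{r-1}V_S$, and $a(T)\le k\sigma+\beta c_T$ for $a\in\Sigma$ and $T\subseteq S$. Provided that $\Sigma\subseteq P_S$, Eq.~\eqref{eq:lower} gives
\[
\err^*(R,c,0)\ge F_r(\kappa\rho_S)\ge\kappa F_r(\rho_S),\qquad\kappa=\frac{K-1}{K+1}(1-2^{-\sigma})^r\beta^{r-1}.
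\]
For Eq.~\eqref{eq:mainB}, take $\sigma=1/(2k)$ and $\beta=1/4$. Since $c_T\ge2$, we have $a(T)\le c_T-1$. So $\Sigma\subseteq P_S$, $K\ge2$, and $\kappa$ is bounded below in terms of $k$. Moreover $F_r(\rho_S)\ge F_r(1)\min\{1,\rho_S\}$.

For Eq.~\eqref{eq:mainA} we may assume that $n$ is large. Take $\sigma=\log n$ and $\beta=1-(k+1)\sigma/n$. Then $a(T)\le c_T-\sigma$. So $\Sigma\subseteq P_S$, $K\ge\lfloor n\rfloor$ and $\kappa=1-O(\frac{\log n}n)$. Maximizing over $S$ proves both lower bounds for $\epsilon=0$.

\medskip\noindent\textbf{General $\epsilon$.} Append to $Z$ and to every $X_i$ a common bit that equals $1$ with probability $\epsilon$. When it is $0$, use an instance satisfying Eq.~\eqref{eq:promise} with probability one. When it is $1$, let $M_1=X_1$ be uniform on $[N]$ and let everything else be constant. Every protocol has error at least $1-L_1/N$ in the second case. The mixture satisfies Eq.~\eqref{eq:promise}, and the error of a protocol on it is the average of the two conditional errors. Letting $N\to\infty$ gives $\err^*(R,c,\epsilon)\ge\epsilon+(1-\epsilon)\err^*(R,c,0)$. This completes the proof of Theorem~\ref{thm:main}.\qed

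\subsection{The doubly logarithmic term is necessary}

\begin{theorem}\label{thm:noside}
Let $k\ge2$ and $n\ge4$ be integers. There is an instance with constant $Z$, with $\log|\M_i|\le4kn$ for all $i$, and with $\iota_S\le|S|n$ always for all $S$, that has the following property. For every $\epsilon\in(0,1)$, every protocol with error at most $\epsilon$ satisfies
\[
R_1+\cdots+R_k\ge kn+(k-1)\log n-C(k,\epsilon),
\]
where $C(k,\epsilon)\geq 0$ depends only on $k$ and $\epsilon$.
\end{theorem}
\begin{proof}
Use the construction above with $c_T=|T|n$ and $S=[k]$. Let $\Sigma$ be a largest section of $[2,n]^k$. Averaging over sections gives $v\ge(\ln2)^{k-1}(n-2)^{k-1}/k\ge(n/3)^{k-1}/k$. Let $K=\lfloor2^{kn-\lambda}\rfloor$ and $N=2^{2kn+2}$. Let $W$ be uniform on $[K]$ and $Z$ constant. Then $|\M_i|=KN\le2^{4kn}$.

If $L>2^{2kn}$ there is nothing to prove, so assume that $L_i\le L\le N/4$. On $\Sigma$ we have $\lceil N2^{-a_i}\rceil\le\frac32N2^{-a_i}\le\frac38N$, so Eq.~\eqref{eq:gamma} holds with $\gamma=4$. Since $K2^\lambda\ge2^{kn-1}$, we get $KH\ge2^{kn}n^{k-1}/(k\,12^k)$. Assign each transcript $b$ to a value $w$ that maximizes $f_w(b)$, and let $\G_w$ be the set of transcripts assigned to $w$. By Eq.~\eqref{eq:win}, Lemma~\ref{lem:spread} and concavity,
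\[
1-\epsilon\le\frac1K\sum_w\Psi_k\Big(\frac{|\G_w|}H\Big)\le\Psi_k\Big(\frac L{KH}\Big)\le\Psi_k\Big(\frac{k\,12^kL}{2^{kn}n^{k-1}}\Big).
\]
As $\Psi_k^{-1}(1-\epsilon)>0$, the theorem follows.
\end{proof}

In this instance $\log n\ge\log\log\max_i|\M_i|-\log(4k)$. Take $k=2$ and fix small $\epsilon$ and $\delta$. If the last term of Eq.~\eqref{eq:AY} were multiplied by a constant $\beta\in[0,1)$, then rates $R_1=R_2=n+\frac\beta2\log n+O(1)$ would satisfy the condition. By Theorem~\ref{thm:noside}, no protocol with these rates has error $\epsilon+8\delta$ for large $n$.

\section{Consequences}\label{sec:cons}

\subsection{The worst-case rate region}

Each $F_r$ is continuous and strictly increasing, so Eq.~\eqref{eq:mainA} can be inverted.

\begin{cor}\label{cor:exact}
Fix $k$, $\delta\in(0,1)$ and $\eta>0$. Let $c$ be a profile with $\min_ic_i$ large enough in terms of these, and put
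\[
R^*_S=c_S+\log V_S-\log F_{|S|}^{-1}(\delta).
\]
If $R(S)\ge R_S^*+\eta$ for all $S$, then $\err^*(R,c,0)<\delta$. If $R(S)\le R^*_S-\eta$ for some $S$, then $\err^*(R,c,0)>\delta$.
\end{cor}

For two senders, the worst-case region is therefore, up to $o(1)$ bits,
\[
R_i\ge c_i+\log\frac{1-\delta}\delta\quad(i=1,2),\qquad R_1+R_2\ge c_{12}+\log\min\{c_1,c_2\}+\log\frac{\ln2}{F_2^{-1}(\delta)} .
\]

\subsection{Instances with smaller overhead}

Suppose that, for all senders but at most one, the nonzero values of $p_{M_i|X_i}(m|x)$ depend only on $m$. This holds for deterministic messages, for example. For those senders $\iota_i$ is a function of $MZ$. In Theorem~\ref{thm:instance}, let $j_S$ be the exceptional sender whenever it lies in $S$, and let each $q_S$ be a point mass. The overhead is then a constant. This includes the known bounds for Slepian--Wolf coding and for one sender~\cite{AJW,LiAnantharam}, up to constants.

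The overhead is also small when the two messages are weakly dependent.

\begin{cor}\label{cor:J}
Let $k=2$, $J=\log\frac{p(M_1,M_2|Z)}{p(M_1|Z)\,p(M_2|Z)}$ and $J^+=\max\{J,0\}$. Then
\[
\err(R)\le\E\min\big\{1,\ 3\cdot2^{\iota_1-R_1}+57\cdot2^{\iota_2-R_2}+27(J^++2)\,2^{\iota_{12}-R_1-R_2}\big\}.
\]
\end{cor}
\begin{proof}
Note that $\iota_{12}=\iota_1+\iota_2+J$. Apply Theorem~\ref{thm:instance} with $j_{12}=2$. Put $b=\lfloor R_1-J^+\rfloor$, a function of $MZ$. Let $q_{12}$ spread mass $1/2$ uniformly over the integers in $[b,R_1]$, and give mass $2^{a-b-1}$ to each integer $a<b$. If $\iota_1>R_1$, the minimum in the statement equals $1$. If $b\le\iota_1\le R_1$, then $1/q_{12}(\lfloor\iota_1\rfloor)\le2(J^++2)$. If $\iota_1<b$, then $1/q_{12}(\lfloor\iota_1\rfloor)\le4\cdot2^{R_1-J-\iota_1}$, and so $2^{\iota_{12}-R_1-R_2}/q_{12}(\lfloor\iota_1\rfloor)\le4\cdot2^{\iota_2-R_2}$.
\end{proof}

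\subsection{Lossy distributed source coding}

Suppose that Charlie must output an estimate of $X$ within a given distortion, and that a reconstruction $f(M,Z)$ exceeds this distortion with probability $\epsilon_0$. Running our protocol and outputting $f(M',Z)$ adds at most the error of the protocol to $\epsilon_0$. The shared randomness can then be fixed. So each of our upper bounds gives a deterministic one-shot Berger--Tung code for $k$ senders with side information. In particular, the condition in Eq.~\eqref{eq:new} gives excess-distortion probability at most $\epsilon_0+\epsilon+33\delta$, which sharpens the achievability part of~\cite[Theorem 4.2]{AnshuYao}.

\subsection*{Conclusion}

We have determined how much communication, beyond bounds on the information densities, one-shot compression with several senders needs in the worst case. The overhead for a set of senders is the logarithm of the area of the largest section of a polytope, plus an explicit function of the error. We have not optimized the exponent $\alpha$ or the dependence of the constants on $k$. The question from~\cite{AnshuYao} of characterizing the optimal region of each instance without auxiliary random variables remains open.

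\begin{thebibliography}{99}

\bibitem{AJW} A.~Anshu, R.~Jain and N.~A. Warsi, ``A unified approach to source and message compression,'' arXiv:1707.03619, 2017.

\bibitem{AnshuYao} A.~Anshu and P.~Yao, ``On the compression of messages in the multi-party setting,'' arXiv:1808.06449, 2018.

\bibitem{BravermanGarg} M.~Braverman and A.~Garg, ``Public vs private coin in bounded-round information,'' in \emph{Proc.\ ICALP}, 2014.

\bibitem{BravermanRao} M.~Braverman and A.~Rao, ``Information equals amortized communication,'' in \emph{Proc.\ FOCS}, 2011. arXiv:1106.3595.

\bibitem{FHAL} G.~Flamich, S.~Hill, F.~Alajaji and T.~Linder, ``Functional information, optimal channel simulation and lossy source coding,'' arXiv:2611.20279, 2026.

\bibitem{HJMR10} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~56, 2010.

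\bibitem{LastPenrose} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Li26} C.~T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397, 2026.

\bibitem{LiAnantharam} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~67, 2021. arXiv:1812.03616.

\bibitem{LiElGamal} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~64, 2018. arXiv:1701.02827.

\bibitem{LiuLi} Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{SlepianWolf} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~19, 1973.

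\end{thebibliography}
\end{document}
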